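# Drilling veering triangulations in optimal time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parlak and Segerman gave a terminating algorithm that drills a veering triangulation along a flow cycle. They asked for bounds on its running time and on the size of its output. We give a different algorithm. It drills a triangulation with $n$ tetrahedra along any family of flow cycles of total length $k$ in time $O(nk+n')$, where $n'$ is the number of tetrahedra of the output. We prove that $n'\le n(8k+1)^2$ and that this bound is sharp up to a constant factor. The worst-case complexity of veering drilling is therefore $\Theta(nk^2)$.

## 1. Introduction

Let $V$ be a veering triangulation of a connected oriented 3-manifold $M$, with $n$ tetrahedra. It arises by the Agol–Guéritaud construction from a transitive pseudo-Anosov flow and a finite set $\Lambda$ of closed orbits. For a finite set $\Gamma$ of further closed orbits, the same construction applied to $\Lambda\cup\Gamma$ gives the *veering parent* $V_\Gamma$. Closed orbits are encoded by the *flow cycles* of Landry, Minsky and Taylor [LMT].

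**Previous results.** Tsang asked for a description of $V_\Gamma$ in terms of $V$ and flow cycles [T, §7]. Hall [H] gave an algorithm that builds a veering triangulation from a box decomposition of a flow with marked orbits.

The main theorem of Parlak and Segerman [PS, Theorem 9.1] gives a terminating algorithm whose input is $V$ and one flow cycle. It returns $V$ if the cycle is peripheral, and the parent otherwise. They leave open its running time, and the problem of bounding the numbers of tetrahedra of each type in the parent [PS, §§11.1–11.2]. Both algorithms enlarge a piece of the universal cover until it suffices. I know of no complexity bound for either.

**New results.** Consider any list of flow cycles of $V$ of total length $k\ge1$. They may be peripheral or imprimitive, and several may represent the same orbit. Let $\Gamma$ be the set of orbits represented by the non-peripheral ones, and let $n'$ be the number of tetrahedra of $V_\Gamma$.

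Triangulations are given by gluing tables with coorientations and colours. Time is measured on a random-access machine with words of logarithmic length. All implied constants are absolute.

**Theorem A.** *There is a deterministic algorithm that computes $V_\Gamma$ from $V$ and the flow cycles in time $O(nk+n')$.*

A tetrahedron is a *toggle* if its top and bottom edges have different colours.

**Theorem B.** *We have $n'\le n(8k+1)^2$. At most $4n(8k+1)$ tetrahedra of $V_\Gamma$ are toggles.*

**Theorem C.** *For every $n\ge4$ there is a veering triangulation with $n$ tetrahedra that has, for every $m\ge1$, a flow cycle of length $k=4m-2$ whose parent satisfies*
$$n'\ge (n-3)m^2>(n-3)k^2/16 .$$

Thus the algorithm runs in time $O(nk^2)$. No algorithm that writes down the parent does better in the worst case, even for a single cycle. For fixed $V$, the time is linear in the size of the input plus the output, on every input.

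The main new estimate is that each tetrahedron rectangle contains at most $16k$ lifts of the drilled orbits (§3). The algorithm finds these points by sweeping a periodic path, orders them by their itineraries, and lists the new tetrahedra by canonical names. The sweep uses the sector structure of [LMT], and the ordering adapts induced suffix sorting [KA, NZC]. Two ideas come from the study of empty rectangles in the plane: classifying them by a dividing line [CDL], and producing many from two facing staircases [NLH].

## 2. Rectangles

### 2.1. Quoted facts

Let $G=\pi_1M$, let $\widetilde V$ be the universal cover of $V$, and let $\mathcal L$ be the loom space. This is a plane with a vertical and a horizontal foliation, and with ideal points called *cusps*. Orient both foliations, so that compass directions make sense. An element of $G$ either preserves all compass directions or reverses them all. Rectangles are open.

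**(F1)** The edges, faces and tetrahedra $s$ of $\widetilde V$ correspond equivariantly to rectangles $R(s)$, and $G$ acts freely on them. The tetrahedron rectangles are those with one cusp in the interior of each side. We call these cusps $N,S,W,E$. Edges and faces are spanned by two and three of them. The top edge is $NS$ and the bottom edge is $WE$. An edge is red if it runs from southwest to northeast, and blue otherwise. The tetrahedron above an edge or face is its maximal vertical extension. The one below is its maximal horizontal extension. See [PS, §3.4] and [SS, §5].

**(F2)** Every rectangle lies in at least one, and only finitely many, tetrahedron rectangles. See [SS, Definition 2.11 and §4], and compare [LMT, Fact 4.4].

**(F3)** Each leaf meets at most one periodic point or cusp. A nontrivial element of $G$ fixes at most one point or cusp. See [PS, Proposition 2.6 and Lemma 2.29].

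Let $X\subset\mathcal L$ be the set of lifts of the orbits in $\Gamma$. Call the cusps and the points of $X$ *marked*.

**(F4)** Apply the description in (F1) to the rectangles disjoint from $X$, with marked points in place of cusps. The quotient of the resulting triangulation by $G$ is $V_\Gamma$.

This is [PS, Lemma 4.1 and Proposition 4.2]. It is stated there for one orbit. The proof applies unchanged to finitely many, since the loom space of $V_\Gamma$ is the universal cover of $\mathcal L\setminus X$.

### 2.2. Columns, rows and steps

Write $I(s)$ and $J(s)$ for the intervals of vertical and of horizontal leaves that meet $R(s)$. Two distinct leaves meet at most once. Rectangles with a common point can therefore be drawn as products $I\times J$ in a single copy of $\mathbb R^2$.

The *$N$-leaf* of a tetrahedron $t$ is the leaf entering $R(t)$ from $N$, and similarly for the other three cusps. The $N$- and $S$-leaves cut $R(t)$ into three *columns*, numbered $1,2,3$ from the west. If $c,d$ are $N,S$ in west-to-east order, the columns have the widths of the *column edges* $Wc$, $cd$, $dE$. The west top face occupies columns 1 and 2, and the east top face occupies columns 2 and 3. In the same way, the $W$- and $E$-leaves define three *rows* and three *row edges*, and each bottom face occupies two rows.

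A *step* is a passage upward through a face. In a step, one of $N,S$ becomes the $W$ or $E$ cusp of the new tetrahedron, and the other keeps its role. We speak of an $\mathsf N$-step if $N$ changes role, and of an $\mathsf S$-step otherwise. An $\mathsf N$-step moves the north end of $J$ northward and fixes its south end. Each tetrahedron is entered by one step of each kind and is left by one of each kind.

For tetrahedra, write $s\le t$ if $I(t)\subset I(s)$ and $J(s)\subset J(t)$. This is a partial order. If $s\le u\le t$, then $R(u)\supset R(s)\cap R(t)\neq\emptyset$.

**Lemma 1.**

(a) *If $R(s)$ meets $R(t)$, either inclusion in the definition of $s\le t$ implies the other.*

(b) *Let $s\le t$. If the $N$-leaf of $s$ meets $R(t)$, it is the $N$-leaf of $t$, and likewise for $S$. If both meet $R(t)$, then $s=t$. Dually, if the $W$- or $E$-leaf of $t$ meets $R(s)$, it is the corresponding leaf of $s$.*

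(c) *If $s\le t$, a sequence of steps leads from $s$ to $t$.*

(d) *Along an infinite increasing sequence of tetrahedra, the intervals $I$ have at most one common leaf. The same holds for the intervals $J$ along an infinite decreasing sequence.*

(e) *Let $e^-$ and $e^+$ be the tetrahedra below and above an edge $e$. The tetrahedra around $e$ form two paths from $e^-$ to $e^+$, called the sides of $e$. Their steps spell $\mathsf N^p\mathsf S$ and $\mathsf S^q\mathsf N$, with $p,q\ge1$.*

*Proof.* (a) If $I(t)\subset I(s)$, the $N$- and $S$-leaves of $t$ cross the full height of $R(s)$. They end on the north and south sides of $R(t)$, so $J(s)\subset J(t)$. The converse is symmetric.

(b) Since $J(s)\subset J(t)$, an initial segment of the leaf lies in $R(t)$. Its cusp is therefore on the north side of $R(t)$. If both leaves meet $R(t)$, then $s$ and $t$ have the same top edge. The dual statement is symmetric.

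(c) If $s<t$, then by (b) we have $I(t)\subset I(f)$ for a top face $f$ of $s$. The tetrahedron $s'$ above $f$ satisfies $s<s'\le t$. Repeat. The process stops by (F2).

(d) Otherwise a fixed rectangle lies in all of the tetrahedron rectangles, contrary to (F2).

(e) The two paths begin with the two top faces of $e^-$. After the initial $\mathsf N$-step, the north end of $e$ is a $W$ or $E$ cusp, and it keeps that role. The south end remains $S$ until the first $\mathsf S$-step, which makes $e$ the bottom edge. The other side is symmetric. ∎

### 2.3. Flow lines

A *flow line* is a sequence $(t_i)_{i\in\mathbb Z}$ in which $t_{i+1}$ is the tetrahedron above a column edge of $t_i$. The column edges are the top edge and the two equatorial edges of the other colour, so this is the definition of [PS, §5]. A flow cycle of length $k$ is given by its $k$ tetrahedra and column edges. It lifts to a flow line with $ht_i=t_{i+k}$ for some $h\in G$.

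If this line always uses column 1, or always uses column 3, its rectangles share a cusp and the cycle is *peripheral*. Otherwise, by periodicity, both ends of $I(t_i)$ move infinitely often. Both ends of $J(t_i)$ move at every index, because a column has no cusp in the interior of a horizontal side. By Lemma 1(d), $\bigcap_iR(t_i)$ is then a single point $x$. It is fixed by $h$, and $Gx$ is the set of lifts of the orbit represented by the cycle.

## 3. Each rectangle contains few points

Let $T_x$ be the set of tetrahedra $t$ with $x\in R(t)$.

**Proposition 2.** *Let $(t_i)$ be a non-peripheral flow line with $ht_i=t_{i+k}$ and intersection point $x$. Every $G$-orbit of tetrahedra meets $T_x$ in at most $16k$ orbits of $\langle h\rangle$.*

*Proof.* We charge each $s\in T_x$ to an index $j$, so that each index receives at most 16 charges from each $G$-orbit.

By Lemma 1(a) and (d), there is a largest $i$ with $t_i\le s$. The interval $I(s)$ lies in $I(t_i)$. It meets the column $I(t_{i+1})$ but is not contained in it. So $I(s)$ contains an endpoint $\ell$ of that column, and $\ell$ is the $N$- or $S$-leaf of $t_i$.

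There are four symmetric *cases*, according as $\ell$ is the $N$- or $S$-leaf and is the west or east endpoint. Suppose that $\ell$ is the $N$-leaf and the west endpoint. Let $c$ be its cusp.

*The tetrahedra at $c$.* Let $B$ be the set of tetrahedra with $N$-leaf $\ell$. It contains $t_i$, and it contains $s$ by Lemma 1(b). The rectangles of its members meet $\ell$ in nested initial segments, so $B$ is totally ordered. Its order intervals are finite by (F2). It is closed under $\mathsf S$-steps and their inverses. Hence $B$ is order-isomorphic to $\mathbb Z$.

A direction-preserving element of $G$ that carries one member of $B$ to another stabilizes $\ell$. Hence each $G$-orbit meets $B$ in at most two orbits of the stabilizer of $\ell$. In particular the stabilizer is nontrivial. It acts freely on $B$ and preserves the order, so it has a generator $g$ with $gb>b$ for all $b\in B$.

The north sides of the rectangles of $B$ leave $c$ eastward along a common horizontal leaf $\ell'$. Let $U$ be the set of tetrahedra with $W$-leaf $\ell'$. Then $t_{i+1}\in U$.

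For $b\in B$, let $A(b)$ be the part of $I(b)$ east of $\ell$. We regard $A(b)$, and $I(u)$ for $u\in U$, as initial segments of $\ell'$. The element $g$ preserves $\ell'$, has no fixed point on it by (F3), and satisfies $gA(b)\subset A(b)$. So it strictly shrinks every proper initial segment of $\ell'$. We claim:

1. For $b\in B$, the column of $b$ immediately east of $\ell$ contains $gA(b)$.
2. For $u\in U$, column 1 of $u$ contains $gI(u)$.

If (1) failed, the $S$-leaf of $b$ would meet $R(gb)$. If (2) failed, the $N$- or $S$-leaf of $u$ would meet $R(gu)$, and $gu>u$ by Lemma 1(a). In either event Lemma 1(b) shows that $g$ preserves a vertical leaf crossing $\ell'$. This gives a fixed point on $\ell'$, a contradiction.

*The charge.* Put $A=A(s)$. It contains the vertical leaf through $x$. By (1),
$$I(t_{i+1})\supset gA(t_i)\supset gA .$$
Suppose that $t_l\in U$ and $I(t_l)\supset g^{-1}A$. By (2), column 1 of $t_l$ contains $A$, so the flow line uses that column. Thus $t_{l+1}\in U$ and $I(t_{l+1})\supset A\supset gA$. By Lemma 1(d) this cannot go on forever. We reach an index $j>i$ with
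$$t_j\in U,\qquad gA(s)\subset I(t_j)\subsetneq g^{-1}A(s). \tag{$*$}$$
Charge $s$ to $j$.

*The count.* Given $j$ and the case, the tetrahedron $t_j$ determines $\ell'$, and hence $\ell$, $B$ and $g$. A given $G$-orbit meets $B$ in at most two $\langle g\rangle$-orbits. Since $A(g^as)=g^aA(s)$, each of these has at most two members satisfying $(*)$. So $j$ receives at most $4\cdot2\cdot2=16$ charges from that $G$-orbit.

If $s$ can be charged to $j$, then $hs$ can be charged to $j+k$. Every $\langle h\rangle$-orbit in $T_x$ therefore has a member that can be charged to one of $0,\dots,k-1$. ∎

**Corollary 3.** *For flow cycles of total length $k$, every tetrahedron rectangle contains at most $16k$ points of $X$.*

*Proof.* If $ax\in R(t)$ with $a\in G$, then $a^{-1}t\in T_x$. Since $G$ acts freely and $hx=x$, the $\langle h\rangle$-orbit of $a^{-1}t$ determines $ax$. Apply Proposition 2 and sum over the cycles. ∎

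## 4. Names, and the proof of Theorem B

The *marked points of $t$* are its four cusps and the points of $X\cap R(t)$. By (F3), no two of them lie on a common leaf. Call one *western* if it is strictly west of both the $N$- and $S$-leaves of $t$. Define *eastern* similarly.

A *triple* $(t,a,b)$ consists of a tetrahedron of $\widetilde V$ and two of its marked points, with $a$ west of $b$, such that the rectangle $[a,b]\subset R(t)$ with opposite corners $a,b$ misses $X$. By (F2) and (F4), these rectangles are exactly the edge rectangles of the parent. Each is the bottom edge of exactly one parent tetrahedron.

If $[a,b]$ lies in a top face of $t$, we may *raise* the triple by replacing $t$ with the tetrahedron above that face. A triple cannot be raised exactly when $a$ is western and $b$ is eastern. In that case we call it a *name*.

**Lemma 4.** *Every edge rectangle of the parent has exactly one name. It is reached from any triple for that rectangle by finitely many raisings.*

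*Proof.* Raising terminates by (F2). For a name $(t,a,b)$, the maximal vertical extension of $[a,b]$ in $\mathcal L$ is the strip of $R(t)$ between $a$ and $b$. The cusps on its horizontal sides span the top edge of $t$. So $[a,b]$ determines $t$. ∎

The tetrahedra of $V_\Gamma$ thus correspond bijectively to the names $(t,a,b)$, where $t$ runs over one lift of each tetrahedron of $V$. The named tetrahedron has west point $a$ and east point $b$. Its north and south points are the marked points of $t$ nearest above and below $[a,b]$, among those horizontally between $a$ and $b$. These exist because the $N$ and $S$ cusps of $t$ are candidates.

*Proof of Theorem B.* Fix $t$, with $\alpha$ western and $\beta$ eastern points. By Corollary 3, $\alpha+\beta\le16k+2$. The number of names at $t$ is at most $\alpha\beta\le(8k+1)^2$. This gives the first bound.

Fix a vertical leaf $\ell$ in the middle column of $t$ that misses the marked points. Consider a toggle named $(t,a,b)$, with north point $c_N$ and south point $c_S$. There are four possibilities.

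- Both $c_N$ and $c_S$ are west of $\ell$. They are then the nearest points above and below $a$ among the marked points horizontally between $a$ and $\ell$. So $a$ determines the top edge, and hence the tetrahedron.
- Both are east of $\ell$. Then $b$ determines the tetrahedron in the same way.
- Only $c_N$ is west of $\ell$. Then $a$ determines $c_N$ as before. The top edge is blue, so the bottom edge is red, and the height of $b$ is between those of $a$ and $c_N$. Thus $b$ is the first marked point east of $a$ with height strictly between these two. Again $a$ determines the tetrahedron.
- Only $c_S$ is west of $\ell$. By symmetry, $a$ determines the tetrahedron.

So at most $3\alpha+\beta$ toggles are named at $t$. Exchanging west and east gives the bound $\alpha+3\beta$. The average of the two bounds is $2(\alpha+\beta)\le4(8k+1)$. ∎

## 5. The algorithm

### 5.1. Sorting itineraries

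We need the following version of induced suffix sorting.

**Lemma 5.** *Let $Q$ be a finite set with a map $\sigma:Q\to Q$, and let each $q\in Q$ carry a positive integer letter $\chi(q)=O(|Q|)$. The infinite words*
$$w(q)=\chi(q)\,\chi(\sigma q)\,\chi(\sigma^2q)\cdots$$
*can be ranked lexicographically, with equal words receiving equal ranks, in time $O(|Q|)$.*

*Proof.* Call $q$ *falling*, *constant* or *rising* according as $w(q)$ is greater than, equal to or less than $w(\sigma q)$. The type is decided by the first letter of $w(q)$ that differs from $\chi(q)$, if there is one. So all types are found in linear time by propagating backwards along $\sigma$. After reversing the alphabet if necessary, at most half of the elements are rising.

Among words with the same first letter, falling words precede the constant word, which precedes rising words. We may therefore replace each letter by the pair (letter, type) without changing the ranking. Now each letter has a type, and $\chi(\sigma q)\le\chi(q)$ for falling $q$. Every forward orbit contains a non-falling element.

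Suppose that each non-falling element is given a non-negative integer $\rho(q)=O(|Q|)$. Define the finite word
$$w_\rho(q)=\chi(q)\cdots\chi(\sigma^jq)\,\rho(\sigma^jq),$$
where $j\ge0$ is least with $\sigma^jq$ non-falling.

These words can be ranked in linear time. Keep one queue per letter, holding classes of elements with equal words. Fill the queues of the non-falling letters in order of $\rho$. Then empty the queues in increasing order of letter. When a class is removed, give it the next rank, group the falling preimages of its elements by letter, and append each group to the queue of its letter. The inequality above shows that nothing is appended to a finished queue. Two words with the same falling first letter leave in the order of their tails. By induction on length, the ranking is correct.

First do this with $\rho=0$. For rising $q$, let $q^+$ be the next non-falling element after $q$ in its orbit. The pair $(\chi(q),w_0(\sigma q))$ encodes the block of letters from $q$ to $q^+$ inclusive. Let $\chi'(q)$ be the rank of this pair, found by radix sort. Put $\sigma'q=q^+$ if $q^+$ is rising, and $\sigma'q=q$ otherwise.

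On the rising elements, the words of $(\sigma',\chi')$ are ordered as the original words are. Indeed, different blocks decide both comparisons in the same way. Equal blocks ending in a constant letter give equality in both. Equal blocks ending in a rising letter pass both comparisons on to the elements $q^+$.

Rank the new words recursively. Use these ranks as $\rho$ on the rising elements, and put $\rho=0$ on the constant ones. Ranking the words $w_\rho$ now ranks the words $w$. The size at least halves in the recursion, so the total time is linear. ∎

### 5.2. Frames

A *frame* on a tetrahedron of $V$ is a choice of which end of its top edge is $N$. The colours then determine the positions of all four cusps. The cusp $W$ is the end of the bottom edge joined to $N$ by a red edge. The top colour orders $N,S$ horizontally, and the bottom colour orders $W,E$ vertically.

Steps carry frames to frames, and changing the frame rotates the picture by $\pi$. We keep all data in both frames. Since $G$ acts freely and preserves $X$, the marked points of a tetrahedron of $V$ do not depend on a choice of lift.

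Stages 1 and 2 treat each cycle separately, and in them $k$ denotes the length of that cycle. Stages 3 and 4 treat all cycles together.

### 5.3. Stage 1: a periodic path with known rows

Carry a frame around the cycle. If it returns reversed, double the cycle. Now $h$ preserves directions. If only column 1 occurs, or only column 3, the cycle is peripheral and we discard it.

Otherwise, replace each passage from $t_i$ to $t_{i+1}$ by the steps along a side of the chosen column edge. This gives an $h$-periodic path of steps in $T_x$. Edges have degree at most $6n$, so a period has $O(nk)$ steps.

By Lemma 1(b), a step sends each row of the lower tetrahedron into one row of the upper tetrahedron. This map is read off from the frames. The element $h$ fixes $x$, so it fixes no cusp. By Lemma 1(b) again, the $W$- and $E$-leaves of $ht_0$ miss $R(t_0)$. Hence all three rows of $t_0$ are sent into the same row of $ht_0$, which must be the row containing $x$.

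Carrying any row once around the period therefore finds the row of $x$ in $ht_0$, and so in $t_0$. A second pass finds the row of $x$ at every vertex of the path. This stage takes time $O(nk)$.

### 5.4. Stage 2: all tetrahedra containing $x$

Regard $T_x$ as a directed graph whose arrows are the steps between its members. A vertex has two incoming steps if $x$ is in its middle row, and one otherwise. We construct the graph $T_x/\langle h\rangle$ by modifying the periodic path, which we store as a cyclic linked list. We keep a *record* of every vertex and step that appears. A vertex record holds a framed tetrahedron of $V$, the row of $x$, and pointers to the recorded steps at that vertex.

Call a vertex $w$ of the current path *open* if $x$ is in its middle row and the path enters it by an $\mathsf N$-step. Then $x\in R(e)$ for the bottom edge $e$ of $w$, so both sides of $e$ lie in $T_x$. Let
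$$e^-=v_0,\ v_1,\ \dots,\ v_q,\ w$$
be the side spelling $\mathsf S^q\mathsf N$. Its last step is on the path.

**Procedure Clear$(w)$.**

1. For $j=q,q-1,\dots,1$: if the path enters $v_j$ by an $\mathsf N$-step, call Clear$(v_j)$.
2. Replace the side $\mathsf S^q\mathsf N$ by the side $\mathsf N^p\mathsf S$, in all $\langle h\rangle$-translates at once. Record the new vertices and steps, computing rows upward from $e^-$.

The *first sweep* keeps a list of the open vertices and clears them until none remain. The *second sweep* starts again from the original path and does the same with north and south exchanged.

**Lemma 6.** *The two sweeps record each vertex and step of $T_x/\langle h\rangle$ exactly once, in time $O(nk)$.*

*Proof. The procedure is well defined.* When Clear$(v_j)$ is called, $v_j$ has incoming steps of both kinds in $T_x$, so it is open. The south end $b$ of $e$ is a $W$ or $E$ cusp of $v_j$. It is therefore an end of the bottom edge of $v_j$, and it is the south end because it lies south of $x$.

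Hence all calls nested inside Clear$(w)$ are at vertices below $w$ whose bottom edges have south end $b$. No nontrivial power of $h$ fixes $b$. So none of these vertices lies in the $\langle h\rangle$-orbit of $w$.

Two subpaths of the form $\mathsf S\cdots\mathsf S\mathsf N$ that share a step have the same last vertex. The nested calls therefore do not disturb the part $v_j,\dots,v_q,w$ already traced. After Clear$(v_j)$ the path enters $v_j$ by the $\mathsf S$-step, from $v_{j-1}$. Thus the whole side lies on the path when instruction 2 is reached. By the same observation, the translates of that side share no step.

*Nothing is repeated.* Measure heights along the vertical leaf through $x$. Send a tetrahedron with $J(t)=(-y_S,y_N)$ to the point $(y_N,y_S)$ of the plane. This map is injective on $T_x$. A path becomes a staircase in which $\mathsf N$-steps go right and $\mathsf S$-steps go up.

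Instruction 2 pushes the staircase across a box, from its upper left boundary to its lower right boundary. On each line $y_N+y_S=\text{const}$, the first sweep therefore moves the staircase in one direction only. The second sweep moves it in the opposite direction. So a vertex or step that leaves the path does not return during that sweep, and those created in instruction 2 have not appeared before.

It follows that each sweep calls Clear at most once per vertex of $T_x/\langle h\rangle$. This set has $O(nk)$ elements by Proposition 2, so the sweeps terminate. Apart from its nested calls, a call costs $O(\deg e)$. Each tetrahedron has six edges, so the total cost is $O(nk)$.

*Nothing is missed.* We show that all incoming steps of a recorded vertex are recorded. This is clear if it has only one.

Suppose that it has two. When it is first recorded, it is open for one of the sweeps, because new vertices of the first sweep are entered by $\mathsf N$-steps and those of the second by $\mathsf S$-steps. The first sweep removes only vertices entered by $\mathsf S$-steps. So an open vertex stays open until it is cleared, and clearing records its second incoming step. The second sweep is symmetric.

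Finally, every $s\in T_x$ satisfies $s\le t_i$ for large $i$. By Lemma 1(c), a path in $T_x$ leads from $s$ to the recorded vertex $t_i$. Following it backwards shows that $s$ is recorded. ∎

### 5.5. Stage 3: ordering the marked points

Collect the vertex records of all cycles, in both frames. There are $O(nk)$ of them. A record over a tetrahedron $t$ represents a point of $X\cap R(t)$. Every such point is represented, possibly several times.

The outgoing steps of a record $(t,x)$ show which top faces contain $x$. This gives the column of $x$, which we take as the letter $\chi$. If $e$ is the corresponding column edge, put $\sigma(t,x)=(e^+,x)$.

To compute $\sigma$, walk upward around $e$ until it is the bottom edge. The tetrahedra passed lie between $t$ and $e^+$, so they are in $T_x$. Store the answer for each pair (record, edge) passed, and stop early on reaching a stored answer. There are at most six pairs per record, so the total time is $O(nk)$.

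The word of a record lists the nested columns containing $x$. For records over the same framed tetrahedron, lexicographic order is therefore the west-to-east order. By Lemma 1(d), equal words mean that the points lie on the same vertical leaf. By (F3), they are then the same point. Lemma 5 thus finds the horizontal order and identifies all duplicates.

Rows, row edges and the tetrahedra $e^-$ give the vertical order in the same way. The columns and rows also locate each point relative to the four cusps.

We now know both orders on the marked points of every tetrahedron. The marked points of a face occupy two columns of the tetrahedron below it and two rows of the tetrahedron above it. We match these two lists in horizontal order. After this, a triple can be raised in constant time. This stage takes time $O(nk)$.

### 5.6. Stage 4: assembling the parent

For each framed $t$, fix a vertical leaf $\ell$ in the middle column that misses the marked points. For every marked point $a$, compute the marked points nearest to $a$ in height, above and below, when they exist:

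(i) among those horizontally between $a$ and $\ell$;

(ii) among all those east of $a$.

When both points in (ii) exist, let $\nu(t,a)$ be the one farther east.

With the points listed by height, (ii) asks for the nearest entry in each direction with a larger abscissa. One scan with a stack in each direction answers this for all entries. The same method handles (i) on each side of $\ell$. The total time is $O(nk)$.

For a name $(t,a,b)$, a marked point horizontally between $a$ and $b$ is above $a$ exactly when it is above $b$. Its north and south points are therefore found in constant time from the entries (i) for $a$ and $b$.

**Listing the names.** For each western $a$, start with $b=\nu(t,a)$. While $b$ is eastern, do the following:

- output $(t,a,b)$;
- find its north and south points, and call them $c,d$ in west-to-east order;
- replace $b$ by $d$.

To see that this is correct, scan eastward from $a$. A point $b$ forms a triple with $a$ exactly when it is the nearest so far above $a$, or the nearest so far below $a$. The last such point is $\nu(t,a)$, and the one preceding $b$ is $d$. So each name is listed once in each frame. The time is $O(nk+n')$.

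**Gluing the faces.** It suffices to treat west top faces, since the other frame supplies the east ones. Let $\tau$ be the parent tetrahedron named $(t,a,b)$, with $c,d$ as above. Its west top face has vertices $a,c,d$. It is glued to the tetrahedron with bottom edge $[a,d]$. The gluing sends $a$ to the west point and $d$ to the east point, and $c$ keeps its role as north or south point.

It remains to find the name of $[a,d]$. If $d$ is eastern, the name is $(t,a,d)$. Otherwise we raise this triple repeatedly. We claim that every triple $(t',a,d)$ reached after the first raising satisfies
$$d=\nu(t',a).$$

The first raising is through the west top face of $t$, since $a$ is western. The east side of $R(t')$ is therefore strictly west of $b$. The face spanned by $a,c,d$ lies in $R(t)$ and has the same width as $[a,d]$, so it lies in $R(t')$. A marked point of $t'$ east of $a$, with height strictly between those of $c$ and $d$, would lie inside the rectangle of $\tau$. There is no such point. So $c$ and $d$ are the two points in (ii) for $(t',a)$, which proves the claim.

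We may therefore store the results of raising in a table indexed by the $O(nk)$ pairs $(t',a)$. Each raising either reaches a known entry, and the search stops, or reaches an entry that is filled when the search ends. All raisings together take time $O(nk+n')$.

Finally, write all names in one chosen frame for each $t$, and radix-sort them to turn the gluings into a table. The time is $O(nk+n')$. Coorientations are given by the top and bottom faces, and colours are read from the two orders.

By (F4) and Lemma 4, the output is $V_\Gamma$. If all cycles are peripheral, the names are just the triples $(t,W,E)$ and the output is $V$. This proves Theorem A. ∎

## 6. Proof of Theorem C

Fix $n\ge4$, and let $\lambda>4$ satisfy $\lambda+\lambda^{-1}=n+1$. Put
$$A=\operatorname{diag}(\lambda^{-1},\lambda),\qquad v_j=(\lambda^{-j},-\lambda^j),\qquad L=\mathbb Zv_{-1}+\mathbb Zv_0 .$$
Since $Av_j=v_{j+1}$ and $v_{j-1}+v_{j+1}=(n+1)v_j$, the map $A$ preserves $L$.

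Let $V$ be the veering triangulation of the mapping torus of $A$ on the punctured torus $(\mathbb R^2\setminus L)/L$. Its loom space is the universal cover of $\mathbb R^2\setminus L$. We may therefore work with axis-parallel rectangles in $\mathbb R^2\setminus L$, modulo $L\rtimes\langle A\rangle$.

**The triangulation.** Let $a,b$ be a basis of $L$ with $a$ pointing northeast and $b$ southeast. Then $0,a,b,a+b$ span a tetrahedron rectangle. Indeed, a lattice point $\alpha a+\beta b$ is excluded from its interior by its abscissa if $\alpha,\beta\ge1$ or $\alpha,\beta\le0$, and by its height otherwise.

Put
$$r_s=v_{-1}-sv_0=(\lambda-s,\ s-\lambda^{-1}).$$
For $1\le s\le n$, let $P_s$ be the tetrahedron of the basis $r_s,v_0$. Its bottom edge is $[0,r_{s-1}]$. Both steps from $P_s$ lead to translates of $P_{s+1}$ if $s<n$, and to translates of $AP_1$ if $s=n$.

The dual graph of $V$ is connected, with all in-degrees and out-degrees equal to two, so it is strongly connected. Hence the $P_s$ represent all tetrahedra. Their widths are distinct numbers in $(1,\lambda]$, so they are inequivalent. Thus $V$ has $n$ tetrahedra.

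**The cycle.** For $s<n$, the column edges of $P_s$ are $[0,v_0]$, $[v_0,r_s]$ and $[r_s,r_{s-1}]$. Column 2 of $P_1$ leads to $v_0+P_3$. Starting from $P_1$, the following words of columns lead to translates of $AP_1$.

| columns | $1$ | $3$ | $21$ | $23$ |
|---|---|---|---|---|
| translation | $0$ | $v_{-1}-v_0$ | $v_0$ | $v_{-1}-2v_0$ |

So $(21)^{m-1}\,1\,(23)^{m-1}\,3$ is a non-peripheral flow cycle of length $4m-2$. It leads from $P_1$ to the translate of $A^{2m}P_1$ by
$$\sum_{j=0}^{m-2}v_j+\sum_{j=m}^{2m-2}(v_{j-1}-2v_j)+(v_{2m-2}-v_{2m-1})=\sum_{j=0}^{m-1}v_j-\sum_{j=m}^{2m-1}v_j .$$
Its deck transformation therefore acts on the plane as $F_+^mF_-^m$, where $F_\pm(z)=Az\pm v_0$.

**The orbit.** The fixed point of $F_+$ is $p=(\lambda,1)/(\lambda-1)$. Put
$$\kappa=\frac{2}{(\lambda-1)(1+\lambda^{-m})},\qquad z_i=p-\kappa\,(\lambda^{i+1-m},\lambda^{-i}).$$
Then $F_+(z_{i+1})=z_i$ and $z_m=-z_0$. Since $F_-(z)=-F_+(-z)$, the point $z_0$ is fixed by $F_+^mF_-^m$. The lifts of the orbit thus project to
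$$\{\pm z_i:0\le i<m\}+L .$$

Let $u(x,y)=x+y$ and $D=\lambda-\lambda^{-1}$. Then $u(L)=D\mathbb Z$, and the kernel of $u$ on $L$ is $\mathbb Zv_0$, where $v_0=(1,-1)$.

For $0\le i<m$, both coordinates of $p-z_i$ lie in $(0,\kappa]$, and $\kappa<2/(\lambda-1)<2/3$. Writing $z_i=(x_i,y_i)$, we obtain
$$0<x_i<\tfrac43,\qquad y_i<\tfrac13,\qquad 0<u(z_i)<\tfrac53<D .$$
The marked points in the strip $0<u<D$ therefore form the two sets
$$Y=\{z_0,\dots,z_{m-1}\}+\mathbb Zv_0\qquad\text{and}\qquad v_{-1}-Y .$$

The difference of two distinct points of $Y$ has coordinates of opposite signs. For points with the same multiple of $v_0$, this follows from the formula for $z_i$. For the others it follows from $\kappa<1$. The same estimates show that $z_0,\dots,z_{m-1}$ are distinct modulo $L$.

**Many edges.** Let $0\le i,j<m$ and $1\le s\le n-3$. Consider the rectangle with southwest corner $z_i\in Y$ and northeast corner $r_s-z_j\in v_{-1}-Y$. Its height exceeds $1-\frac14-\frac23>0$. Its width is less than $\lambda$ and exceeds $4-\frac14-\frac83>1$.

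This rectangle lies in the strip $0<u<D$. No point of $Y$ is northeast of $z_i$, and no point of $v_{-1}-Y$ is southwest of $r_s-z_j$. So it contains no marked point, and it is an edge rectangle of the parent.

All these widths lie in $(1,\lambda)$. An element of $L\rtimes\langle A\rangle$ relating two of the rectangles is therefore a translation. The corners modulo $L$ determine $i$ and $j$, and the width then determines $s$. The $(n-3)m^2$ rectangles thus give distinct edges of the parent. Edges correspond bijectively to the tetrahedra above them, so $n'\ge(n-3)m^2$. ∎
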